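\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[small]{titlesec}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ghat}{\hat{g}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\ov{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\ov{\partial}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\Zreg}{Z^{\mathrm{reg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\centerline{\bf \large Optimal exponents in the interior curvature estimates}
\centerline{\bf \large for the K\"ahler-Ricci flow}

\bigskip
\begin{center}
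Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a K\"ahler-Ricci flow which locally stays within a factor $N$ of a fixed metric, we determine the critical power of $N$ in the interior curvature estimate. It equals $3-4/n$ in every complex dimension $n\ge2$.
\end{abstract}

\section{Introduction}

Let $\hat\omega$ be the Euclidean metric on $\CC^n$, $n\ge2$, and let $B_r$ be the ball of radius $r$ about the origin. We consider a solution $\omega=\omega(t)$ of the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\partial}{\partial t}\omega=-\Ric(\omega)
\end{equation}
which satisfies, for some $N>1$,
\begin{equation}\label{assume}
\frac1N\hat\omega\le\omega\le N\hat\omega\quad\textrm{on }\ov{B_r}\times[0,T].
\end{equation}
Sherman and Weinkove \cite{SW} proved that on $B_{r/2}\times(0,T]$, for $r<1$,
\begin{equation}\label{old}
|\nabla^m_{\mathbb R}\Rm|^2_\omega\le C_m\left(\frac{N^4}{r^2t}\right)^{m+2},\qquad m=0,1,2,\ldots,
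\end{equation}
with $C_m$ depending also on $T$. Our main result replaces $N^4$ by the best possible power, which turns out to depend on the dimension.

\begin{theorem}\label{maintheorem}
Assume \eqref{krf} and \eqref{assume}. For each $\eps>0$ and $m=0,1,2,\ldots$ there is a constant $C$, depending only on $n$, $m$ and $\eps$, such that on $B_{r/2}\times(0,T]$,
\begin{equation}\label{main}
|\nabla^m_{\mathbb R}\Rm|^2_\omega\le C\left(N^{2-\frac4n+\eps}\Big(\frac N{r^2}+\frac1t\Big)\right)^{m+2}.
\end{equation}
\end{theorem}

The number $2-4/n$ cannot be lowered in either term, in any dimension.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] For $n\ge2$, $m\ge0$ and $r>0$ there are Ricci-flat K\"ahler metrics satisfying \eqref{assume}, with $N$ arbitrarily large, such that
$|\nabla^m_{\mathbb R}\Rm|^2(0)\ge c(n,m)\,(N^{3-4/n}/r^2)^{m+2}$.
\item[(ii)] For $n\ge3$ and $\eps>0$ there are flows on $\CC^n\times[0,1]$ satisfying \eqref{assume} for every $r$, with $N$ arbitrarily large, such that $|\Rm|(0,1)\ge N^{2-4/n-\eps}$.
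\item[(iii)] For $n=2$ and $m=0$, the estimate \eqref{main} is false with $\eps=0$.
\end{enumerate}
\end{theorem}

We do not know whether one can take $\eps=0$ when $n\ge3$. Letting $r\to\infty$ in Theorem \ref{maintheorem} gives a Liouville theorem.

\begin{corollary}\label{corollary}
Let $\omega$ be an ancient solution of \eqref{krf} on $\CC^n$, for example a Ricci-flat K\"ahler metric. Suppose that at all times
\[
C^{-1}(1+|z|)^{-\alpha}\hat\omega\le\omega\le C(1+|z|)^\beta\hat\omega,
\]
where $\alpha,\beta\ge0$ and $(2n-2)\alpha+(n-2)\beta<2n$. Then $\omega$ is flat. For every $n\ge3$ this is false if equality is allowed.
\end{corollary}

Local estimates under the hypothesis \eqref{assume} have been extended and applied in \cite{SW2, LZ, CL, FZ}, among other places. We know of no earlier estimate in which the power of $N$ improves in low dimensions. For Ricci-flat metrics, the case $\alpha=\beta=0$ of Corollary \ref{corollary} is due to Riebesehl and Schulz \cite{RS}. Recent Liouville theorems with hypotheses on the potential instead of the metric are in \cite{ChuL, HuS}. The examples in Theorem \ref{sharp}(i),(ii) for $n\ge3$ come from the Calabi-Yau metrics on $\CC^n$ of Li \cite{Li}, Conlon-Rochon \cite{CR} and Sz\'ekelyhidi \cite{Sz}. The content of Theorem \ref{maintheorem} is that these metrics are extremal.

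Unlike the proof of \eqref{old}, our proof uses compactness, and the constant is not effective. We first show that the flow is noncollapsed and almost scalar-flat below a slightly smaller scale. By Bamler's theory \cite{B1,B2,B3} it is then close to a Ricci-flat cone at most scales, and by Hallgren \cite{H} these cones are affine varieties. On such a cone the identity $\sum_i\partial_i\otimes dz^i=\mathrm{Id}$ degenerates to a relation $\sum_iV_i\otimes dx^i=0$. The key step is to show that this relation either has degree at least
\[
e_0=\frac n{n-2}
\]
or can be simplified by a polynomial change of coordinates. It follows that the distortion of the best coordinates decays at the rate $e_0$, until the curvature scale is reached.

Any other background metric is uniformly equivalent to $\hat\omega$ on a compact subset of a chart, so Theorem \ref{maintheorem} also holds in the setting of \cite{SW}, with $C$ depending on the background. We write $g,\ghat$ for the metrics of $\omega,\hat\omega$, $R$ for the scalar curvature, and $\Delta=g^{i\ov j}\partial_i\partial_{\ov j}$. Norms are taken with respect to $g$. Constants $C,c$ may change from line to line. We will often use that a time-independent holomorphic tensor $S$ satisfies
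\begin{equation}\label{bochner}
\heat|S|^2=-|\nabla S|^2,\qquad \heat\log|S|\le0\ \textrm{ where }S\neq0.
\end{equation}

Section \ref{sectorus} reduces the problem to a torus and Section \ref{secentropy} proves noncollapsing. Sections \ref{seccone} and \ref{secrelation} study the limit cones. Theorem \ref{maintheorem} is proved in Sections \ref{seccurv} and \ref{sechigher}, and the remaining statements in Section \ref{secproof}.

\section{Reduction to a flow on a torus}\label{sectorus}

Until Section \ref{sechigher} we use the normalization
\begin{equation}\label{Lambda}
\ghat\le g\le\Lambda\ghat.
\end{equation}
We fix $0<\eps<1$. Increasing $\Lambda$ if necessary, we always assume that it is large in terms of $n$ and $\eps$.

\begin{lemma}\label{extend}
Let $g$ be a flow on $B_1\times[-1,0]$ satisfying \eqref{Lambda}, and put $\sigma=\Lambda^{-\eps}$. There is a flow $\tilde g$ on $(\CC^n/4\mathbb Z^{2n})\times[-\sigma,0]$ with $\ghat\le\tilde g\le C\Lambda\ghat$, such that $|\Rm(g)|_g$ and $|\Rm(\tilde g)|_{\tilde g}$ differ by at most $1$ at $(0,0)$.
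\end{lemma}

\begin{proof}
By the Poincar\'e lemma and the $L^2$ estimate for $\dbar$, we can write $\omega(-\sigma)=\ddb\varphi$ with $\|\varphi\|_{L^2(B_1)}\le C\Lambda$. The Euclidean Laplacian of $\varphi$ is bounded by $C\Lambda$, so $\|\varphi\|_{C^1(B_{3/4})}\le C\Lambda$. Fix a cutoff $\chi$ supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$. Fix also a smooth plurisubharmonic function $\psi$ which vanishes on $B_{1/4}$ and equals $|z|^2-\mathrm{const}$ outside $B_{1/2}$. For a large constant $C'$, the form
\[
\hat\omega+\ddb\big(\chi(\varphi-|z|^2)+C'\Lambda\psi\big)
\]
lies between $\hat\omega$ and $C\Lambda\hat\omega$. It equals $\omega(-\sigma)$ on $B_{1/4}$ and is a constant multiple of $\hat\omega$ outside $B_{3/4}$, so it defines a metric on the torus. The flow $\tilde g$ starting from it at time $-\sigma$ exists for all time \cite{Cao}. It keeps the same bounds, by \eqref{bochner} applied to constant vector fields and $1$-forms.

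On $B_{1/4}$ put $w=\int_{-\sigma}^t\log(\det g/\det\tilde g)$. Then $\omega-\tilde\omega=\ddb w$ and $|w|\le C\sigma\log\Lambda\le C$. Moreover $\partial_tw=a^{i\ov j}\partial_i\partial_{\ov j}w$, where $0<a=\int_0^1(sg+(1-s)\tilde g)^{-1}ds\le\ghat^{-1}$. With $\mu=\sigma^{-1/2}$, the maximum principle gives
\[
|w|\le C\exp\Big(\mu\big(\sqrt{1+|z|^2}-\sqrt{17/16}\,\big)+C\mu^2(t+\sigma)\Big).
\]
Hence $|w|\le C\exp(-c\Lambda^{\eps/2})$ on $B_{1/8}$. By \cite[Corollary 1.2]{SW}, each Euclidean derivative of $g(0)$ and $\tilde g(0)$ is bounded on $B_{1/4}$ by a power of $\Lambda$. By Schauder estimates, so is the $C^5(B_{1/8})$ norm of $w(0)$. Interpolation shows that $\|w(0)\|_{C^4(B_{1/8})}$ decays faster than any power of $\Lambda$, and the lemma follows.
\end{proof}

Call a flow \emph{periodic} if it is defined on $(\CC^n/L\mathbb Z^{2n})\times[-1,0]$ for some $L\ge4$ and satisfies \eqref{Lambda}. Rescaling the metric and time by $\sigma^{-1}$, and the coordinates by $\sigma^{-1/2}$, turns $\tilde g$ into a periodic flow with constant $C\Lambda$. Our main task is therefore the following.

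\begin{proposition}\label{periodic}
A periodic flow satisfies $|\Rm|(0,0)\le C(n,\eps)\Lambda^{1-\frac2n+2\eps}$.
\end{proposition}

\section{Bounds on the scalar curvature and the entropy}\label{secentropy}

Let $g$ be periodic. The function $u=\log\det g$ solves the heat equation and $0\le u\le n\log\Lambda$. As in Perelman's estimates \cite{SeT}, we have
\[
\heat\big((t+1)|\nabla u|^2+u^2\big)\le0,\qquad\heat\big(R+2|\nabla u|^2\big)\le-R^2/n.
\]
Together with $R\ge-n/(t+1)$, the maximum principle gives
\begin{equation}\label{scalar}
|R|+|\nabla u|^2\le C(\log\Lambda)^2\quad\textrm{for }t\ge-1/2.
\end{equation}

Let $\NN_{x,t}(\tau)$ be the pointed Nash entropy, which is nonpositive and nonincreasing in $\tau$. Let $\nu_{x,\tau}$ be the conjugate heat kernel measure at time $-\tau$ based at $(x,0)$. Let $d_\tau(x,y)$ be the $W_1$-Wasserstein distance between $\nu_{x,\tau}$ and $\nu_{y,\tau}$ for the metric $g(-\tau)$. We use the following results of Bamler \cite{B1} on compact flows, at scales small compared with the available time interval. The constants depend only on $n$.
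\begin{enumerate}
\item[(B1)] $d_\tau(x,y)$ is nonincreasing in $\tau$ and is at most $d_{g(0)}(x,y)$. Each $\nu_{x,\tau}$ is within $W_1$-distance $C_0\sqrt\tau$ of a point mass (Lemma 2.7, Proposition 3.12).
\item[(B2)] The set $P(\rho)=\{y:d_{\rho^2}(x,y)<\rho\}$ has $g(0)$-volume at most $Ce^{\NN_{x,0}(\rho^2)}\rho^{2n}$ (Theorem 9.8).
\item[(B3)] If $R\le\rho^{-2}$, then $B_{g(t)}(x,\rho)$ has volume at least $ce^{\NN_{x,t}(\rho^2)}\rho^{2n}$ (Theorem 6.1).
\item[(B4)] There is $\eps_n>0$ such that $\NN_{x,t}(\tau)\ge-\eps_n$ implies $|\Rm|(x,t)\le C/\tau$ (Theorem 10.2).
\end{enumerate}

The point of the next lemma is that the bound does not depend on $\Lambda$.

\begin{lemma}\label{entropy}
For all $x$ and all $t\in[-1/4,0]$ we have $\NN_{x,t}(\Lambda^{-\eps})\ge-C(n,\eps)$.
\end{lemma}

\begin{proof}
We take $(x,t)=(0,0)$, the proof at other points being the same. Let $\rho\le\Lambda^{-\eps/4}$. On the universal cover $\Delta|z-y|^2\le n$, so
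\begin{equation}\label{moment}
\int d_{\ghat}(y,\cdot)^2\,d\nu_{y,\tau}\le C\tau.
\end{equation}
By \eqref{Lambda}, \eqref{moment} and (B1),
\begin{equation}\label{inclusions}
B_{c\rho/\sqrt\Lambda}\subset P(\rho)\subset B_{C\rho}\subset B_1.
\end{equation}

We first construct a cutoff. Choose $y_0$ so that $\nu_{0,\rho^2}$ is within $C_0\rho$ of $\delta_{y_0}$. Let $b$ solve the heat equation with $b=\rho^{-1}d_{g(-\rho^2)}(y_0,\cdot)$ at time $-\rho^2$. Then $|\nabla b|\le\rho^{-1}$, and $|b(y,0)-\rho^{-1}d_{\rho^2}(0,y)|\le C_0$. To bound $\Delta b$ we argue as in \cite{BZ}. Rescale so that $\rho=1$, which makes $|R|\le1$ by \eqref{scalar}. Both functions $F=\pm\Delta b+|\nabla b|^2-R$ satisfy
\[
\heat F\le|\Ric||\nabla\ov\nabla b|-|\nabla\ov\nabla b|^2-|\Ric|^2\le-\frac{(\Delta b)^2}{2n}\le-\frac{(F-2)_+^2}{2n}.
\]
Scaling back, $|\Delta b|\le C\rho^{-2}$ at time $0$. Put $D=2C_0+3$. Composing $b(\cdot,0)$ with a fixed function, we obtain $\chi$ with values in $[0,1]$ such that
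\[
\chi=1\textrm{ on }P(\rho),\qquad\mathrm{supp}\,\chi\subset P(D\rho),\qquad|\Delta\chi|\le C\rho^{-2}.
\]

Let $\rho_j=D^{-j}\Lambda^{-\eps/4}$ and $P_j=P(\rho_j)$. Let $J$ be the last index with $\rho_J^2\ge\Lambda^{-\eps}$, so $J\ge c\eps\log\Lambda$. With $\kappa=\exp\NN_{0,0}(\Lambda^{-\eps})$, (B2) gives $\mathrm{vol}_gP_j\le C\kappa\rho_j^{2n}$ for $j\le J$.

We measure the size of $P_j$ by Gram determinants, as in \cite{BB}. Let $\GG(P)$ be the Gram determinant in $L^2(P,dV_{\ghat})$ of the $d_k=\binom{n+k}n$ monomials of degree at most $k$. Fix $j<J$, take $\chi$ as above for $\rho=\rho_{j+1}$, and let $\GG_s$ be the Gram determinant on $P_j$ with the weight $e^{-ks(1-\chi)}$, for $0\le s\le s_0$. Then
\[
\frac d{ds}\log\GG_s=-k\int_{P_j}(1-\chi)\beta_s\,dV_{\ghat},\qquad\int_{P_j}\beta_s\,dV_{\ghat}=d_k.
\]
Here $\beta_s(y)$ is the maximum of $|f|^2e^{-ks(1-\chi)}(y)$ over the polynomials $f$ of degree at most $k$ with weighted norm one.

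At $y\in\mathrm{supp}\,\chi$ take affine coordinates $\zeta$ centered at $y$ and orthonormal for $g(y,0)$. For $k$ large, depending on the flow and on $s_0$, the ball $|\zeta|\le\rho/\sqrt{ks_0}$ lies in $P_j$ and the function $|f|^2\exp(-ks(1-\chi)+Cks_0|\zeta|^2/\rho^2)$ is subharmonic in $\zeta$ on it. The mean value inequality gives $\beta_s\,dV_{\ghat}\le C(ks_0/\rho^2)^n\,dV_g$ at $y$. Thus
\[
\int\chi\beta_s\,dV_{\ghat}\le C\kappa(ks_0)^n\le d_k/2,\qquad\textrm{if we choose }s_0=c\kappa^{-1/n}.
\]
It follows that
\[
\log\GG(P_{j+1})\le\log\GG_{s_0}\le\log\GG(P_j)-kd_ks_0/2.
\]
On the other hand $\GG(B_a)\ge a^{2(k+n)d_k}\GG(B_1)$ for $a<1$. Summing over $j$ and using \eqref{inclusions}, we get $Js_0\le C\log\Lambda$. Hence $\kappa\ge c\eps^n$.
\end{proof}

\section{Bounds on the growth of tensors on a limit cone}\label{seccone}

Write $\NN=\NN_{0,0}$ and $\nu_\tau=\nu_{0,\tau}$. Call $\tau$ a \emph{$\delta$-conical scale} of a periodic flow if
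\[
\tau\le\delta\Lambda^{-\eps}\quad\textrm{and}\quad\NN(\delta\tau)-\NN(\tau/\delta)\le\delta.
\]
Take a sequence of periodic flows with $\delta_l$-conical scales $\tau_l$, where $\delta_l\to0$, and rescale them by $\tau_l^{-1}$. Then $|R|+|\nabla u|^2\to0$ by \eqref{scalar}, and the entropies are bounded by Lemma \ref{entropy}. After passing to a subsequence, the following hold.
\begin{enumerate}
\item[(Z1)] The flows converge to a static Ricci-flat K\"ahler cone $Z$. The convergence of the metrics, complex structures and conjugate heat kernels is smooth on $\Zreg\times(-\infty,0)$, where $\Zreg$ is the regular part. There $\omega=\ddb\rho^2$ for the radial function $\rho$, and $\nu_\tau$ is the probability measure proportional to $e^{-\rho^2/\tau}\omega^n$. The entropies converge as well. See \cite{B2} and \cite[Theorems 2.5, 2.10, 2.18]{B3}.
\item[(Z2)] The singular set has Minkowski codimension at least four (\cite{B3}, see also \cite[Section 2]{HZ}). So there are cutoffs $\chi_j\to1$, compactly supported in $\Zreg$, with $\int|\nabla\chi_j|^s\,d\nu_1\to0$ for all $s<4$.
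\item[(Z3)] $Z$ is a normal affine variety with smooth locus $\Zreg$. The Reeb field generates a compact torus $\mathbb T$ of holomorphic isometries, which acts linearly in an affine embedding \cite[Theorem 1.1, Remarks 1.2, 1.3]{H}.
\end{enumerate}
The logarithmic Sobolev inequality of Hein and Naber \cite{HN} for $\nu_1$ passes to the limit for functions compactly supported in $\Zreg$. Since $|\nabla u|\to0$, suitable multiples of $dz^1\wedge\dots\wedge dz^n$ converge to a parallel holomorphic volume form $\Omega$ on $\Zreg$.

Let $E=\nabla^{1,0}\rho^2$ be the Euler field. A holomorphic tensor $S$ on $\Zreg$ is \emph{homogeneous} if $L_ES=(\deg S)S$. If $S$ has $p$ upper and $q$ lower indices, then $|S|$ is homogeneous in $\rho$ of degree $\deg S+p-q$. We call this number the \emph{growth} of $S$. By (Z3), the homogeneous functions span the coordinate ring $A$ of $Z$, and the homogeneous tensors of a given type span a finitely generated $A$-module. In particular their degrees form a closed discrete set.

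\begin{lemma}\label{subharmonic}
Let $v\ge0$ be a nonzero continuous subharmonic function on $\Zreg$, homogeneous of degree $\mu$ in $\rho$. Suppose that $v\in L^p(\nu_1)$ for some $p>2$. Then $\mu\ge0$, with equality only if $v$ is constant, and $v\in L^q(\nu_1)$ for all $q<\infty$.
\end{lemma}

\begin{proof}
The drift Laplacian of $v$ for the measure $\nu_1$ is at least $-\mu v/2$. Fix $1<\beta<p/2$ and $q>p$, and put $w=v^{\beta/2}\min(v,K)^{(q-\beta)/2}$. Testing against $\chi_j^2w^2/v$ gives
\[
c\int\chi_j^2|\nabla w|^2d\nu_1\le\mu\int\chi_j^2w^2d\nu_1+C\int w^2|\nabla\chi_j|^2d\nu_1,
\]
with constants independent of $K$. The last term tends to zero by (Z2), because $w^2\in L^{p/\beta}$ and $p/\beta>2$. Hence $c\int|\nabla w|^2d\nu_1\le\mu\int w^2d\nu_1$, which proves the claims about $\mu$.

By the logarithmic Sobolev inequality, the probability densities $w^2/\|w\|_{L^2}^2$ are uniformly integrable as $K\to\infty$. So they cannot tend to zero pointwise. Thus $\|w\|_{L^2}$ stays bounded and $v\in L^q$.
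\end{proof}

For cones with smooth link, statements of the following kind are known; compare \cite{HS}, and \cite{Chiu} for limits of Ricci-flat manifolds.

\begin{lemma}\label{growth}
\begin{enumerate}
\item[(i)] A nonzero homogeneous holomorphic tensor $S$ has growth at least $0$, with equality only if it is parallel. Also $|S|\in L^q(\nu_1)$ for all $q<\infty$.
\item[(ii)] A nonzero homogeneous holomorphic vector field of negative degree is parallel, of degree $-1$. Equivalently, a nonzero homogeneous holomorphic $(n-1)$-form of degree less than $n$ is parallel, of degree $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Contracting with $\Omega$, we may assume that $S$ has only lower indices. Choose $0\neq h\in A$ vanishing on the singular set. For some $j$, the tensor $h^jS$ is a sum of terms $f_0\,df_1\otimes\dots\otimes df_q$ with $f_i\in A$. On bounded sets $|df_i|$ is in $L^2$, by the Caccioppoli inequality and (Z2). Bounded sets have finite volume, so $\Omega$ extends holomorphically to a resolution of $Z$, and therefore a small negative power of $|h|$ is integrable on bounded sets. Thus $|S|^\eta\in L^3(\nu_1)$ for small $\eta>0$. Now apply \eqref{bochner} and Lemma \ref{subharmonic}.

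(ii) Let $V$ have degree $d<0$ and put $h=V(\rho^2)$. The form $\dbar h$ is dual to $V$. So $\Delta h=L_V\Omega/\Omega$ is holomorphic of degree $d$, and vanishes by (i). Since $|h|\le\rho|V|$ lies in every $L^q$, the Caccioppoli inequality gives $|\nabla_{\mathbb R}h|\in L^2$. By the refined Kato inequality, $|\nabla\mathrm{Re}\,h|^{(2n-2)/(2n-1)}$ is subharmonic, and likewise for $\mathrm{Im}\,h$. By Lemma \ref{subharmonic}, $|\nabla_{\mathbb R}h|$ lies in every $L^q$.

We have $Eh=(1+d)h$. Taking adjoints with respect to $\nu_1$, the form $\alpha=\dbar\,\ov h$ therefore satisfies $\dbar^*\alpha=(1+d)\ov h$. The Bochner-Kodaira formula gives $\ov\nabla^*\ov\nabla\alpha=\dbar\dbar^*\alpha-\alpha=d\cdot\alpha$, so
\[
0\le\int|\ov\nabla(\chi_j\alpha)|^2d\nu_1=d\int\chi_j^2|\alpha|^2d\nu_1+\int|\dbar\chi_j|^2|\alpha|^2d\nu_1.
\]
Letting $j\to\infty$ gives $\alpha=0$. Since $h\neq0$ we get $d=-1$, and $V$ is parallel by (i).
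\end{proof}

In particular, nonconstant homogeneous functions have degree at least $1$. If $U\neq0$ is a parallel vector field, then $\zeta=\ov U(\rho^2)/|U|^2$ is holomorphic of degree $1$ and $U\zeta=1$. As $U$ lowers degrees, it is a locally nilpotent derivation of $A$. Hence
\begin{equation}\label{split}
Z=\CC\times\{\zeta=0\},\qquad U=\partial/\partial\zeta,
\end{equation}
both as varieties and isometrically.

\section{Bound on the degree of a relation}\label{secrelation}

In this section $n\ge3$, and we prove the key inequality.

\begin{proposition}\label{relation}
Suppose that $Z$ is not flat $\CC^n$. Let $I$ be a nonempty set of at most $n$ indices. For $i\in I$, let $x^i$ be nonconstant homogeneous holomorphic functions and $V_i$ nonzero homogeneous holomorphic vector fields, with $\deg x^i+\deg V_i=e$ and
\begin{equation}\label{system}
\sum_iV_i\otimes dx^i=0,\qquad V_ix^j=0,\qquad[V_i,V_j]=0.
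\end{equation}
If no $x^i$ is a polynomial in the others, then $e\ge e_0$.
\end{proposition}

The proof studies functions of low degree by adjunction, in the manner of Fujita \cite{Fu}.

\subsection{Functions of low degree}

Let $W\subset A$ be spanned by finitely many linearly independent homogeneous functions $y^b$ of degrees $a_b\in[1,a]$. Let $Y=\mathrm{Spec}\,\CC[W]\subset W^*$ have dimension $k$ and codimension $c$. We assume that $c\ge1$, that is, the $y^b$ are algebraically dependent. We call $Y$ a \emph{standard cone} if it is invariant under scalar multiplication in $W^*$.

Let $X$ be a $\mathbb T$-equivariant resolution of the projective closure $\ov Y$, and $H$ the pullback of the hyperplane at infinity. The elements of $H^0(X,H)$ are rational functions which are integral over $\CC[W]$ and bounded by $C(1+|y|)$. They lie in $A$ by normality, and their homogeneous components have degree at most $a$. So we can enlarge $W$, without changing $a$, $k$, $X$ or $H$, to arrange that $H^0(X,H)=\CC\oplus W$. We then call $W$ \emph{complete}, and we assume this from now on.

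Let $\MM_j=H^0(X,K_X+jH)$, viewed as a space of rational $k$-forms. The dominant rational map $\Zreg\dashrightarrow X\setminus H$ is defined outside codimension two. Hence holomorphic forms on $X\setminus H$ pull back injectively to holomorphic forms on $\Zreg$. For $j\ge1$ and nonzero homogeneous $\eta\in\MM_j$ we claim that
\begin{equation}\label{degrees}
k\le\deg\eta\le ja,\qquad\textrm{and}\quad\deg\eta\le(j-1)a\ \textrm{ if $Y$ is a standard cone.}
\end{equation}
The lower bound is Lemma \ref{growth}(i). For the upper bound, note that the integral $\int_Y(1+|y|^2)^{-j}|\eta\wedge\ov\eta|$ is finite, while the integral of $|\eta\wedge\ov\eta|$ over $\{|y^b|\le s^{a_b}\textrm{ for all }b\}$ is a positive multiple of $s^{2\deg\eta}$. If $Y$ is a standard cone, we may assume that $\eta$ also has an integer weight for scalar multiplication. Finiteness of the first integral forces this weight to be at most $j-1$. That integral is then finite with $j$ replaced by any number greater than $j-1$, which gives the last claim.

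A holomorphic $1$-form on $X$ is $\mathbb T$-invariant. It has growth $-1$, and so it vanishes. Thus $H^1(X,\mathcal O)=0$. Cutting by general members of $|H|$ gives smooth irreducible varieties $X=X_k\supset\dots\supset X_1=\Gamma$. Since $H$ is nef and big on each, the Kawamata-Viehweg vanishing theorem gives $H^1(X_i,\mathcal O)=0$ for $i\ge2$, and $H^1(X_i,K_{X_i}+jH)=0$ for $j\ge1$. If $k\ge2$, then also $H^1(X_2,K_{X_2})=0$ by duality. The restriction sequences now show the following.
\begin{enumerate}
\item[(a)] The maps $H^0(X,H)\to H^0(X_i,H)$ are onto. In particular $h^0(\Gamma,H)=c+2$.
\item[(b)] The map $\MM_j\to H^0(\Gamma,K_\Gamma+(j-k+1)H)$ is onto for $j\ge k-1$. For $j\ge k$ its kernel lies in $H^0(X,H)\cdot\MM_{j-1}$.
\end{enumerate}
Let $\gamma$ be the genus of $\Gamma$. We need two more facts.
\begin{enumerate}
\item[(c)] If $a<2$, and either $\gamma=0$, or $\gamma=1$ and $c\ge2$, then $Y$ is a standard cone.
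\item[(d)] If $a<2$, then $(k-1)a\ge k$.
\end{enumerate}
In (c), $\Gamma$ is a rational normal curve or an elliptic normal curve of degree at least $4$, so it is cut out by quadrics. By (a) these lift to quadrics containing $\ov Y$. So $Y$ is a component of the zero set of its equations of degree at most two. Because $1\le a_b<2$, the constant, linear and quadratic parts of such an equation lie in different degrees of $A$, and so vanish separately. This proves (c). For (d), apply \eqref{degrees} to $\MM_{k-1}\neq0$ if $\gamma\ge1$. If $\gamma=0$, use (c) and $\dim\MM_k\ge h^0(K_\Gamma+H)=c$.

\begin{lemma}\label{hypersurface}
Suppose that $n\ge4$, $a<e_0$ and $k\le n-1$. Then $Y$ is a hypersurface $\{f=0\}$, and in a suitable homogeneous basis of $W$,
\[
f=q(y^0,\dots,y^p)\qquad\textrm{or}\qquad f=(y^0)^3+q(y^1,\dots,y^p),
\]
where $q$ is a nondegenerate quadratic form and $2\le p\le k$.
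\end{lemma}

\begin{proof}
Note that $a<e_0\le2$. Note also that if $k=n-1$, then by Lemma \ref{growth}(ii) the homogeneous forms in $\MM_j$ of degree at most $(k-1)a<n$ are parallel. They are pointwise proportional, so they span a space of dimension at most one.

\emph{Case 1: $\gamma=0$.} By (c), $Y$ is the cone over a variety of minimal degree $c+1$. If $c=1$, this is an irreducible quadric and we are done. Suppose that $c\ge2$. Then $\dim\MM_k\ge2$, so \eqref{degrees} and the remark above give $k\le n-2$.

By the Del Pezzo-Bertini classification \cite{EH}, $Y$ is a cone over a rational normal scroll or a Veronese surface, and is defined by $2\times2$ minors. So it lies on a quadric of rank at most $4$. Such quadrics form a $\mathbb T$-invariant projective variety, and by Borel's fixed point theorem one of them is homogeneous for $E$. Its variables span a graded subspace of $W$ whose transcendence degree is at most $3$ and less than its dimension. Applying (d) to the completion of this subspace gives $a\ge3/2$. Thus $n\le5$ and $k\le3$, and (d) forces $k=3$. But a surface of minimal degree at least $3$ lies on a quadric of rank $3$. The same argument then gives $a\ge2$, a contradiction.

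\emph{Case 2: $\gamma\ge1$.} Here $k\ge2$. For a base point free birational line bundle $H$ on a curve of positive genus, the maps
\[
H^0(H)\otimes H^0(K_\Gamma+jH)\to H^0(K_\Gamma+(j+1)H),\qquad j\ge0,
\]
are onto (\cite{AS}, \cite[Section 4.b]{Gr}). With (a) and (b) this gives
\[
\MM_{k+1}=\MM_k+W\cdot W\cdot\MM_{k-1}.
\]
The forms $dy^{b_1}\wedge\dots\wedge dy^{b_k}$ lie in $\MM_{k+1}$, but not all of them lie in $\MM_k$. Indeed, take a general linear projection $X\to\mathbb P^k$ preserving the hyperplane at infinity. Along a component of $H$ of multiplicity $\mu$ which dominates that hyperplane, the pullback of the volume form of $\CC^k$ has a pole of order $k\mu+1$. So one of these forms has the same degree as a product $y^by^{b'}\eta$ with $0\neq\eta\in\MM_{k-1}$. By \eqref{degrees}, $k+2\le ka$, and therefore $k=n-1$.

It follows that $\MM_{k-1}$ is spanned by one form $\eta$, of degree $k$, and that $\gamma=1$. Since $(k-2)a<k$, \eqref{degrees} shows that $Y$ is not a standard cone, so $c=1$ by (c). Thus $\ov Y$ is a cubic hypersurface. It is normal, because its general plane section is smooth. Its affine equation $f$ is homogeneous for $E$ of some degree $d\ge3$. So $f=f_3+q$ with nonzero cubic and quadratic forms $f_3$ and $q$. By adjunction $\eta$ is a multiple of the Poincar\'e residue, whence $k=\sum_ba_b-d$.

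If a monomial of $f_3$ contained two different variables, we would get $k\le(k-1)a-1<n-1$, which is false. This applies in every homogeneous basis, so $f_3$ is a single cube $(y^0)^3$. The form $q$ does not involve $y^0$, as there is no variable of degree $2a_0\ge2$. By normality $q$ has rank at least $2$.
\end{proof}

\begin{lemma}\label{syzygy}
Let $n\ge4$. Let $y^b$ be linearly independent homogeneous functions of degrees $a_b\in[1,e_0)$, generating a ring of transcendence degree at most $n-1$. Suppose that $\sum_bU_b\otimes dy^b=0$, where the $U_b$ are holomorphic vector fields of degree $e-a_b$, not all zero. Then $e\ge e_0$.
\end{lemma}

\begin{proof}
The $y^b$ are algebraically dependent. Complete their span and change basis as in Lemma \ref{hypersurface}. Let $d=\deg f$ and $f_b=\partial f/\partial y^b$. Then $U_b=f_bU$ for a nonzero meromorphic vector field $U$ of degree $e-d$. Consider the nonzero $p$-form
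\[
\eta=(-1)^b\,dy^0\wedge\dots\wedge\widehat{dy^b}\wedge\dots\wedge dy^p/f_b,
\]
which does not depend on $b\in\{0,\dots,p\}$.

Along a prime divisor of $\Zreg$, let $h$ be the least vanishing order of the $f_b$, and choose $b$ attaining it. Then $U$ has a pole of order at most $h$. If $h=0$, then $\eta$ has no pole. If $h\ge1$, then all of $y^0,\dots,y^p$ vanish on the divisor, and those occurring in $q$ vanish to order at least $h$. The numerator of $\eta$ then vanishes to order at least $(p-1)h$, so $\eta$ vanishes to order at least $(p-2)h$. Hence both $\eta$ and $U^{\otimes(p-2)}\otimes\eta$ are holomorphic.

Let $s\ge0$ be the growth of $\eta$. The degrees of $y^0,\dots,y^p$ have average at most $d/2$, so $p+s\le(p-1)d/2$. Since $d\le2a<4$, this forces $p\ge3$. Lemma \ref{growth}(i), applied to the second tensor, gives $(p-2)(e-d+1)+s\ge0$. Therefore
\[
e+1\ge\frac{2(p+s)}{p-1}-\frac s{p-2}\ge\frac{2p}{p-1}\ge\frac{2(n-1)}{n-2}=e_0+1.\qedhere
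\]
\end{proof}

\subsection{Proof of Proposition \ref{relation}}

Suppose that $e<e_0$. The $x^i$ are linearly independent. By \eqref{system} they are algebraically dependent, of transcendence degree $k\le n-1$. By Lemma \ref{growth}(ii), for each $i$ either $V_i$ is parallel, or $\deg V_i\ge0$ and $\deg x^i\le e$.

\emph{The case $n\ge4$.} By Lemma \ref{syzygy} some $V_i$, say $V_1$, is parallel. Take $\zeta$ of degree $1$ with $V_1\zeta=1$, and put $u_i=V_i\zeta$. Let $I'$ be the set of $j$ for which $V_j$ is not parallel. For $i\notin I'$ the function $u_i$ is constant, and $F=\sum_{i\notin I'}u_ix^i$ satisfies
\begin{equation}\label{dF}
dF+\sum_{j\in I'}u_j\,dx^j=0.
\end{equation}
For $j\in I'$, the functions $x^j$ and $u_j$ have degrees in $[1,e]$. They are killed by $V_1$, since $V_1u_j=V_jV_1\zeta=0$. Extend these $x^j$ to a homogeneous basis $y^b$ of the span of the $x^j$ and $u_j$.

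Contracting \eqref{dF} with $E$ shows that $F=Q(y)$ for a quadratic form $Q$. So \eqref{dF} reads $\sum_b\ell_b(y)\,dy^b=0$ with linear forms $\ell_b$, where $\ell_b=\partial Q/\partial y^b$ whenever $y^b$ is not one of the $x^j$. Lemma \ref{syzygy}, with $U_b=\ell_bV_1$, shows that all $\ell_b$ vanish. Hence $F$ is a polynomial in the $x^j$, $j\in I'$. Since $u_1=1$, the function $x^1$ is a polynomial in the others, a contradiction.

\emph{The case $n=3$.} Now $e<3$. We first show that no nonzero parallel field $U$ kills all the $x^i$ and is pointwise proportional to some $V_i$. Otherwise \eqref{split} gives $Z=\CC\times\CC^2/G$, because the link of the second factor is a compact Einstein $3$-manifold. Here $G\neq1$ acts freely on $S^3$. All degrees are then integers, so $e\le2$. The $x^i$ are functions on $\CC^2/G$, so $\deg x^i\ge2$. The functions $u_i=V_i\zeta$ are not all zero and have degree at most $1$, so they are affine functions of $\zeta$. Then $\sum u_i\,dx^i=0$ contradicts the linear independence of the $x^i$.

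In particular no $V_i$ is parallel, so $\deg x^i\le a:=e<3$ for all $i$. If $k=1$, the normalization of $\CC[x^i]$ is $\CC[t]$ for a homogeneous $t\in A$. Each $x^i$ is then a multiple of $t$ or $t^2$, contrary to our hypothesis.

So $k=2$ and $|I|=3$. Let $W$ be the completion of the span of the $x^i$. It is enough to find a nonzero holomorphic $2$-form on $X\setminus H$ of degree less than $3$. Indeed, by Lemma \ref{growth}(ii) it equals $\iota_U\Omega$ with $U$ parallel. Then $U$ spans the common kernel of the $dx^i$ at a general point, which we have just excluded.

If $\gamma\ge1$, we find such a form in $\MM_1$, by \eqref{degrees}. If $\gamma=0$, then $\ov Y$ is a surface of minimal degree. If it is singular at the origin, then $Y$ is a standard cone \cite{EH}, and we use $\MM_2$. Otherwise $\CC[W]=\CC[s,t]$ with $s,t$ homogeneous and $\deg s\ge\deg t$. If $\deg s+\deg t<3$, we use $ds\wedge dt$. If not, the functions in $\CC[s,t]$ of positive degree less than $3$ lie in the span of $t,s,t^2$. The three $x^i$ then form a homogeneous basis of this span, and $\deg t<3/2\le\deg s$. So one of them is a multiple of $t$, and its square is a linear combination of the other two. This contradicts our hypothesis, and completes the proof. \qed

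\section{Bound on curvature}\label{seccurv}

We now prove Proposition \ref{periodic}.

\subsection{The case $n=2$}

Here the obstruction is topological, as in Tian's theorem on $\CC^2$ \cite{Ti}. Suppose that a sequence of periodic flows has $\Lambda^{-2\eps}|\Rm|(0,0)\to\infty$. Choose points maximizing $(t+1/4)|\Rm|$ over $t\in[-1/4,0]$, and rescale so that $|\Rm|=1$ there. By Lemma \ref{entropy} and (B3), a subsequence converges smoothly to a complete nonflat ancient flow whose final time slice has Euclidean volume growth. By \eqref{scalar} the limit is scalar-flat, hence Ricci-flat, and it has a parallel holomorphic $2$-form.

By Cheeger and Naber \cite{CN} the limit is ALE. By Kronheimer \cite{Kr} it is diffeomorphic to the minimal resolution of $\CC^2/G$ with $1\neq G\subset SU(2)$, and so contains a $2$-sphere of nonzero self-intersection. A neighborhood of this sphere embeds in a torus. This is impossible, because a torus has trivial $\pi_2$.

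\subsection{The case $n\ge3$}

Lift the flow to $\CC^n$, and now let $\nu_\tau$ denote the conjugate heat kernel measure there, based at $(0,0)$. For a polynomial tensor $S$, let $\|S\|_\tau$ be the $L^2(\nu_\tau)$ norm of $|S|_{g(-\tau)}$. This is nondecreasing in $\tau$ by \eqref{bochner}. The Poincar\'e inequality \cite{HN} and hypercontractivity \cite[Theorem 12.1]{B1} give, for polynomials $f$ and for $q\ge2$,
\begin{equation}\label{hyper}
\|f-f(0)\|_\tau\le C\sqrt\tau\,\|df\|_\tau,\qquad\|S\|_{L^q(\nu_{\theta\tau})}\le\|S\|_\tau\quad\textrm{if }\theta\le\frac1{q-1}.
\end{equation}
(The inequalities for compact flows pass to $\CC^n$ by applying them to compactly supported data on larger and larger finite covers of the torus.)

For a polynomial automorphism $x=(x^1,\dots,x^n)$ of $\CC^n$ fixing $0$, let $V=(V_1,\dots,V_n)$ be the frame dual to $dx$. Define the \emph{distortion}
\[
\Xi(\tau)=\inf_x\|dx\|_\tau\|V\|_\tau.
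\]
It is nondecreasing, invariant under parabolic rescaling, and satisfies $1\le\Xi\le n\sqrt\Lambda$. Define $e'<e_0$ by $1/e'=1-2/n+\eps$.

\begin{lemma}\label{decay}
There is $\delta=\delta(n,\eps)\in(0,1/2)$ with the following property. If $\tau$ is a $\delta$-conical scale and $\NN(\tau)\le-\eps_n$, then $\Xi(\theta\tau)\le\theta^{e'/2}\,\Xi(\tau)$ for some $\theta\in[\delta,1/2]$.
\end{lemma}

\begin{proof}
If not, take counterexamples with $\delta_l\to0$ and rescale so that $\tau=1$. We obtain a cone $Z$ as in Section \ref{seccone}. Its entropy is negative, so it is not flat $\CC^n$. By \eqref{moment}, the measures $\nu_\theta$ have all but $o(1)$ of their mass in the original ball $B_1$, which embeds in the torus. So the convergence in (Z1) also holds for the lifted flows.

Choose automorphisms $x_l$, with dual frames $V_l$, such that $\|dx_l\|_1=1$ and $\lambda_l^{-1}:=\|V_l\|_1\le2\Xi_l(1)$. Along a subsequence $\lambda_l\to\lambda\in[0,1]$. By \eqref{hyper} and interior estimates, we may also assume that $x_l$ and $\lambda_lV_l$ converge on $\Zreg\times(-1,0)$ to time-independent holomorphic functions $x^i$ and vector fields $V_i$, some of which may be zero. They satisfy
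\[
\sum_iV_i\otimes dx^i=\lambda\,\mathrm{Id},\qquad V_ix^j=\lambda\delta_i^j,\qquad[V_i,V_j]=0.
\]
The second inequality in \eqref{hyper} gives uniform integrability. So for any fixed polynomial expression in $x_l$, $dx_l$ and $\lambda_lV_l$, the norms $\|\cdot\|_\theta$ converge to that of the limit, for all sufficiently small $\theta$. For the same reason the $x^i$ have mean zero.

Decomposing under $\mathbb T$, each limit tensor $S$ is an orthogonal sum of homogeneous ones. If these all have growth at least $\mu$, then
\begin{equation}\label{rate}
\|S\|_\theta=O(\theta^{\mu/2})\quad\textrm{as }\theta\to0.
\end{equation}
If $\lambda>0$, the part of growth zero in $\sum V_i\otimes dx^i=\lambda\,\mathrm{Id}$ provides $n$ independent parallel vector fields. Then $Z=\CC^n$ by \eqref{split}, which is false. So $\lambda=0$ and \eqref{system} holds.

We may compose all the $x_l$ with one polynomial automorphism $\Phi$ fixing $0$, keeping the numbers $\lambda_l$. This replaces $x$ by $\Phi(x)$ and $V_i$ by $\sum_j(D\Phi(x)^{-1})_i^jV_j$, and preserves \eqref{system}. Let $w_i\ge1$ and $v_i\ge-1$ be the lowest degrees occurring in $x^i$ and $V_i$, with the value $\infty$ for a zero tensor. We claim that for some $\Phi$,
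\begin{equation}\label{claim}
w_i+v_i\ge e_0\quad\textrm{for all }i.
\end{equation}

Suppose not. As the degrees are discrete, we can choose $\Phi$ first to maximize $e=\min_i(w_i+v_i)<e_0$, and then to minimize the size of $I=\{i:w_i+v_i=e\}$. The lowest terms of $x^i$ and $V_i$, for $i\in I$, satisfy \eqref{system}. By Proposition \ref{relation}, the lowest term of one of these functions, say $x^1$, is a polynomial $Q$ in the lowest terms of the others. We may take $Q$ weighted homogeneous of degree $w_1$. Replace $x^1$ by $x^1-Q(x)$. This replaces $V_j$ by $V_j+(\partial_jQ)(x)V_1$ for $j\in I\setminus\{1\}$. The added term has no component of degree below $w_1-w_j+v_1=v_j$. So $w_1$ increases, and no $w_j$ or $v_j$ decreases. This contradicts the choice of $\Phi$ and proves \eqref{claim}.

Choose real numbers $w_i'\le w_i$ with $e_0-w_i'\le v_i$. Use the coordinates $\theta^{-w_i'/2}\Phi^i(x_l)$ as a competitor for $\Xi_l(\theta)$. By \eqref{rate},
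\[
\limsup_{l\to\infty}\frac{\Xi_l(\theta)}{\Xi_l(1)}\le C\theta^{-1/2}\,\theta^{(e_0+1)/2}=C\theta^{e_0/2},
\]
where $C$ does not depend on the small number $\theta$. For a fixed small $\theta$ this is less than $\theta^{e'/2}$, a contradiction.
\end{proof}

Put $\tau_0=\delta\Lambda^{-\eps}$. As long as $\NN(\tau_j)\le-\eps_n$, define $\tau_{j+1}=\theta\tau_j$ by Lemma \ref{decay} if $\tau_j$ is $\delta$-conical, and $\tau_{j+1}=\tau_j/2$ otherwise. The intervals $[\delta\tau_j,\tau_j/\delta]$ have bounded overlap. By Lemma \ref{entropy}, the second alternative therefore occurs at most $C(n,\eps)$ times. Hence
\[
1\le\Xi(\tau_j)\le C(\tau_j/\tau_0)^{e'/2}\sqrt\Lambda.
\]
So the process stops at a scale $\tau_j\ge c\Lambda^{-\eps-1/e'}$, where $\NN(\tau_j)>-\eps_n$. By (B4),
\[
|\Rm|(0,0)\le C/\tau_j\le C\Lambda^{1-\frac2n+2\eps}.
\]
This proves Proposition \ref{periodic}.

\section{Higher order estimates}\label{sechigher}

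We can now prove Theorem \ref{maintheorem}. Let $g$ be a flow on $B_1\times[-1,0]$ satisfying \eqref{Lambda}. Lemma \ref{extend} and Proposition \ref{periodic}, applied after a translation and a fixed rescaling, give
\[
|\Rm|\le K:=C\Lambda^{1-\frac2n+3\eps}\quad\textrm{on }B_{1/2}\times[-1/2,0].
\]
Since $g\ge\ghat$, the ball $B_{1/2}$ contains a relatively compact $g(t)$-ball of definite radius about $0$, for each $t$. We may assume that $K\ge1$. Shi's local estimates \cite{Shi}, on a parabolic ball of radius $cK^{-1/2}$, give
\begin{equation}\label{normalized}
|\nabla^m_{\mathbb R}\Rm|^2(0,0)\le C_mK^{m+2}.
\end{equation}

Now assume \eqref{assume}, and fix $(z_0,t_0)\in B_{r/2}\times(0,T]$. Put $s^2=\min(r^2/(4N),t_0)$. In the coordinates $(z-z_0)/(s\sqrt N)$, the flow $s^{-2}g(t_0+s^2t)$ is defined on $B_1\times[-1,0]$ and satisfies \eqref{Lambda} with $\Lambda=N^2$. Scaling \eqref{normalized} back, and replacing $\eps$ by $\eps/6$, we obtain \eqref{main}.

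\section{Proofs of Theorem \ref{sharp} and Corollary \ref{corollary}}\label{secproof}

Let $n\ge3$ and $q=\sum_i(z^i)^2$. Let $g_0$ be the complete nonflat Ricci-flat K\"ahler metric on $\CC^n$ with tangent cone $\CC\times\{q=0\}$ at infinity \cite{Li, CR, Sz}. Outside a compact set, $g_0$ is uniformly equivalent to the model metric of \cite[Section 3]{Sz}; see \cite[Section 2]{Sz2}. In each of the five regions described there, the model is a small perturbation of the product of $|dq|^2$ with a Stenzel metric on a level set of $q$. The latter is uniformly equivalent to the restriction of $|z|^{-2/(n-1)}\ghat$. So $g_0$ is uniformly equivalent to $|dq|^2+(1+|z|)^{-2/(n-1)}\ghat$, and in particular
\begin{equation}\label{example}
c(1+|z|)^{-2/(n-1)}\ghat\le g_0\le C(1+|z|)^2\ghat.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) A complete metric with $\nabla^m_{\mathbb R}\Rm\equiv0$ is locally symmetric \cite{NO}, and so it is flat if it is Ricci-flat. For $n\ge3$, we can thus fix a point where $\nabla^m_{\mathbb R}\Rm(g_0)\neq0$. Identify the Euclidean ball of large radius $s$ about it with $B_r$ by a translation and a dilation. By \eqref{example}, the metric $\mu g_0$ satisfies \eqref{assume} for suitable $N$ and $\mu$ with
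\[
N\asymp s^{n/(n-1)},\qquad\mu^{-1}\asymp Ns^{2-2/(n-1)}r^{-2}\asymp N^{3-4/n}r^{-2}.
\]
At the center it has $|\nabla^m_{\mathbb R}\Rm|^2=c\mu^{-(m+2)}$. For $n=2$, use a fixed coordinate ball in the Eguchi-Hanson metric, with $\mu\asymp r^2/N$.

(ii) By (i), there are Ricci-flat metrics on $B_1$ satisfying \eqref{Lambda} with $|\Rm|(0)\ge c\Lambda^{1-2/n}$. Lemma \ref{extend}, with $\eps/4$ in place of $\eps$, turns them into periodic flows with constant $C\Lambda$ and $|\Rm|(0,0)\ge c\Lambda^{1-2/n-\eps/4}$. Lift these to $\CC^n$, shift time by $1$, and dilate the coordinates so that \eqref{assume} holds with $N^2=C\Lambda$.

(iii) Let $g_j$ be the complete flow of bounded curvature on $\CC$ with initial conformal factor $(1+|z|^2)^{-1}+1/j$. By the maximum principle its conformal factor stays between $1/j$ and $2$, so it exists for all time. It also lies above that of the cigar soliton, $(e^t+|z|^2)^{-1}$. By \cite{SW}, a subsequence converges locally smoothly on $\CC\times[0,\infty)$ to a complete flow starting at the cigar. By uniqueness \cite{To} the limit is the cigar soliton, whose curvature at the origin is a positive constant. If \eqref{main} held with $\eps=0$, then applying it to $g_j\times\CC$ and letting $r\to\infty$ would give $|\Rm(g_j)|\le C/t$ uniformly in $j$ and $t$. This is a contradiction.
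\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
On the ball of large radius $s$ about a given point, we have $cs^{-\alpha}\ghat\le g\le Cs^\beta\ghat$ at all times. After a dilation of the coordinates, \eqref{assume} holds with $N^2\asymp s^{\alpha+\beta}$ and $N/r^2\asymp s^{\alpha-2}$, on arbitrarily long time intervals. Theorem \ref{maintheorem} gives
\[
|\Rm|\le Cs^{(\alpha+\beta)(1-2/n+\eps/2)+\alpha-2}
\]
at the given point. For small $\eps$ the exponent is negative, and we let $s\to\infty$. Finally, by \eqref{example} the nonflat metric $g_0$ has $\alpha=2/(n-1)$ and $\beta=2$, for which $(2n-2)\alpha+(n-2)\beta=2n$.
\end{proof}

\end{document}
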